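\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[A Short Analysis of Leaf-Centric Binary Tree Sources]{A Short Average Case Analysis of Leaf-Centric Binary Tree Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seelbach Benkner, Lohrey and Wagner proved three upper bounds and two lower bounds for the expected number of distinct fringe subtrees of a tree drawn from a leaf-centric source. We derive all five, including their leading constants, from one telescoping sum that is valid in every binary tree. The proof needs neither recurrences nor information theory. It also doubles the constant in one of the lower bounds and removes three hypotheses from the other.
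\end{abstract}

\maketitle

\section{Introduction}

Each node of a rooted tree, taken together with everything below it, forms a \emph{fringe subtree}. Storing equal fringe subtrees only once turns the tree into its minimal directed acyclic graph, so the number of distinct fringe subtrees measures how well the tree can be compressed by sharing. For binary trees with $n$ leaves, this number has mean $\Theta(n/\sqrt{\log n})$ under the uniform distribution, by a theorem of Flajolet, Sipala and Steyaert \cite{FSS}. For random binary search trees the mean is $\Theta(n/\log n)$. Here the upper bound is due to Flajolet, Gourdon and Mart\'inez \cite{FGM}, the lower bound to Devroye \cite{Dev}, and the exact constant to Wagner \cite{Wag}.

Both models are \emph{leaf-centric binary tree sources} \cite{KYS,ZYK}: a node with $j$ leaves below it passes $i$ of them to its left child with a prescribed probability $\sigma(i,j-i)$. Write $F_{n,\sigma}$ for the number of distinct fringe subtrees of the resulting tree with $n$ leaves. The main results of Seelbach Benkner, Lohrey and Wagner \cite{SLW} are the following five bounds on $\E(F_{n,\sigma})$. The classes of sources and the leading constants are given in Sections~\ref{sec:upper} and~\ref{sec:lower}.
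\begin{itemize}
\item[(a)] $\OO(n\psi(\log_4 n))$ for $\psi$-weakly-upper-bounded sources (Theorem~\ref{thm:a}).
\item[(b)] $\Omega(n/\log n)$ if the values of $\sigma$ are eventually at most some $\rho<1$ (Theorem~\ref{thm:b}).
\item[(c)] $\OO\big(\frac{n}{\phi(n)\log n}\big)$ for $\phi$-weakly-balanced sources (Theorem~\ref{thm:c}).
\item[(d)] $\OO\big(\frac{n}{\vartheta(\log n)\log n}\big)$ for $\vartheta$-strongly-balanced sources (Theorem~\ref{thm:d}).
\item[(e)] $\Omega\big(\frac{n}{\xi(\log n)\log n}\big)$ for $\xi$-unbalanced sources, under further hypotheses (Theorem~\ref{thm:e}).
\end{itemize}
The proofs in \cite{SLW} treat (a), (c), (d) and (e) by four separate inductions on a recurrence for the expected number of large fringe subtrees. The first three use a Riemann--Stieltjes formula, and the fourth a constrained minimization and summation by parts. For (b), Shannon's coding theorem is combined with an entropy identity from \cite{KYS}.

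We replace these arguments by one observation. Give each node with more than $k$ leaves below it a weight, namely the number of leaves below its smaller child, capped at $k/2$. Then \emph{the total weight lies between $(n-k)/2$ and $n$, whatever the shape of the tree}. Up to a factor of two, the number of these nodes is therefore $n$ divided by their average weight. Each of (a)--(e) thus reduces to estimating the expected weight of a single split, which takes a few lines.

We obtain (a), (c) and (d) exactly as stated in \cite[Theorems 3.3, 3.9 and 3.14]{SLW}. In (b), our constant is twice that of \cite[Theorem 4.1]{SLW}. In (e), we reach the conclusion of \cite[Theorem 4.10]{SLW} without three of its hypotheses. The only fact we quote is the growth rate of the Catalan numbers.

\medskip

\paragraph{\bf Related work}
Bounds (a)--(c) first appeared in \cite{SL}. Their proofs were already simplified in \cite{SLW}, which is the closest work to ours and contains the simplest earlier proofs that we know. Several of our ingredients come from there. A capped mean of the smaller subtree size occurs inside the three inductions for the upper bounds (see \cite[Lemma 2.7]{SLW}). The partition of the leaves into maximal small subtrees is used in \cite[Lemma 4.4]{SLW}, and our Lemma~\ref{lem:rare} is essentially a step in the proof of \cite[Theorem 4.10]{SLW}. Our contribution is that the capped sizes telescope in each individual tree. This makes the inductions unnecessary and gives the lower bounds together with the upper bounds.

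Separating small from large fringe subtrees at a \emph{cut-point} is a standard device \cite{Dev,FGM,RW}. That large fringe subtrees seldom repeat, by conditional independence, was exploited by Ralaivaosaona and Wagner \cite{RW} and later in \cite{SW,SLW}. We use a variant of their idea: we count the subtrees that occur only once, instead of subtracting the number of equal pairs. The error is then a factor $1-1/k$, and no second cut-point is needed.

Sharper results are available for more specific models. Holmgren, Ischebeck and Janson \cite{HIJ} count fringe subtrees of split trees. Brandenberger, Chin and Mossel \cite{BCM} show that the critical $\beta$-splitting tree, a case left open in \cite{SLW}, has $\Theta(n\log\log n/\log n)$ distinct fringe subtrees with high probability.

\section{Preliminaries}\label{sec:prelim}

We put $\mathbb{N}=\{1,2,\dots\}$ and $\log=\log_2$, and ``decreasing'' is meant in the weak sense. In asymptotic statements the source is fixed and $n\to\infty$, so in their proofs we assume that $n$ is sufficiently large.

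\subsection{Binary trees}

Our trees are rooted and ordered, and every inner node has two children. The \emph{size} $|t|$ of a tree $t$ counts its leaves. There are $C_{j-1}=\Theta(4^j/j^{3/2})$ trees of size $j$, where $C_j$ is the $j$-th Catalan number \cite{FS}. Hence there are $\OO(4^k/k^{3/2})$ trees of size at most $k$.

The size $|v|$ of a node $v$ is the size of the fringe subtree rooted at $v$. For an inner node $v$, let $m(v)$ be the smaller of the sizes of its two children.

\begin{lemma}\label{lem:tree}
Let $n>k\geq 1$ be integers. In every tree of size $n$,
\begin{equation}\label{eq:tree}
\frac{n-k}{2}\;\leq\;\sum_{v\,:\,|v|>k}\min\{m(v),k/2\}\;\leq\; n.
\end{equation}
In particular, at least $n/k-1$ nodes have size greater than $k$.
\end{lemma}

\begin{proof}
Call $v$ \emph{large} if $|v|>k$, and put $f(v)=\min\{|v|,k/2\}$ for every node $v$. Let $v$ be large, with children $v'$ and $v''$. Both $v$ and its bigger child have $f$-value $k/2$, so
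\[
\min\{m(v),k/2\}=f(v')+f(v'')-f(v).
\]
Sum this over all large $v$. Each large node other than the root appears once with each sign. Thus the sum in \eqref{eq:tree} equals
\[
\sum_{u\in U}f(u)-\frac k2,
\]
where $U$ is the set of nodes that are not large but have a large parent. Every path from the root to a leaf meets $U$ exactly once, so $\sum_{u\in U}|u|=n$. For $u\in U$ we have $|u|\leq k$ and hence $|u|/2\leq f(u)\leq |u|$. This gives \eqref{eq:tree}. The last claim follows because each term of the sum in \eqref{eq:tree} is at most $k/2$.
\end{proof}

\subsection{Leaf-centric binary tree sources}

A \emph{source} is a map $\sigma\colon\mathbb{N}\times\mathbb{N}\to[0,1]$ with $\sum_{i=1}^{j-1}\sigma(i,j-i)=1$ for all $j\geq2$. The random tree $T_n$ is grown from a root of size $n$. Each node of size $j\geq 2$ independently receives a left child of size $i$ and a right child of size $j-i$ with probability $\sigma(i,j-i)$. The probability $P_\sigma(t)=\PP(T_{|t|}=t)$ is thus a product of values of $\sigma$, one for each inner node of $t$. Let $F_{n,\sigma}$ be the number of different ordered trees among the fringe subtrees of $T_n$.

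For $j\geq2$, let $M_j$ be the size of the smaller child of the root of $T_j$, so that
\begin{equation}\label{eq:tail}
\PP(M_j\geq r)=\sum_{r\leq i\leq j-r}\sigma(i,j-i)\qquad\text{for all real } r>0.
\end{equation}
We use \eqref{eq:tail} to write the definitions of \cite{SLW} in terms of $M_j$. (In the notation used there, $\PP(M_j=i)=\sigma^*(i,j-i)$ for $i\leq j/2$.) The expected weight of a node of size $j$ is
\[
\mu_{j,k}=\E\big(\min\{M_j,k/2\}\big).
\]
It controls $\E(F_{n,\sigma})$ from both sides.

\begin{lemma}\label{lem:main}
Let $\sigma$ be a source, and let $n>k\geq1$ be integers.
\begin{itemize}
\item[(i)] If $\mu_{j,k}\geq A>0$ for all $k<j\leq n$, then
\[
\E(F_{n,\sigma})\leq \frac nA+\OO\Big(\frac{4^k}{k^{3/2}}\Big).
\]
\item[(ii)] If $\mu_{j,k}\leq B$ for all $k<j\leq n$, and $P_\sigma(t)\leq1/n$ whenever $|t|>k$, then
\[
\E(F_{n,\sigma})\geq\Big(1-\frac1k\Big)\frac{n-k}{2B}.
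\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_j$ count the nodes of size $j$ in $T_n$, and let $Y=\sum_{j>k}X_j$. Different nodes of size $j$ have disjoint sets of leaves, so $X_j\leq n/j$. Fix $j$, and grow $T_n$ by first splitting only the nodes of size greater than $j$. This creates all nodes of size $j$, and
\begin{equation}\label{eq:indep}
\text{given this first stage, their subtrees are independent copies of $T_j$.}
\end{equation}
Taking expectations in \eqref{eq:tree} therefore yields
\begin{equation}\label{eq:mean}
\frac{n-k}{2}\leq\sum_{j=k+1}^n\mu_{j,k}\,\E(X_j)\leq n.
\end{equation}

(i) By \eqref{eq:mean}, $\E(Y)\leq n/A$. Moreover, $F_{n,\sigma}$ is at most $Y$ plus the number of all trees of size at most $k$.

(ii) By \eqref{eq:mean}, $\E(Y)\geq(n-k)/(2B)$. Let $j>k$ and condition as in \eqref{eq:indep}. Two given subtrees of size $j$ are equal with probability $\sum_{|t|=j}P_\sigma(t)^2\leq1/n$. As $X_j\leq n/k$, each subtree of size $j$ differs from all the others with probability at least $1-1/k$. Summing over $j>k$, we see that on average at least $(1-1/k)\E(Y)$ fringe subtrees occur exactly once in $T_n$. Each of them contributes one to $F_{n,\sigma}$.
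\end{proof}

\section{Upper Bounds}\label{sec:upper}

The three proofs in this section apply Lemma~\ref{lem:main}(i) with $k=\log_4n+\OO(1)$. The error term of the lemma is then $\OO(n/(\log n)^{3/2})$.

\subsection{Upper-bounded sources}

\begin{defi}\label{def:a}
Let $\psi\colon\mathbb{R}\to(0,1]$ be decreasing. A source is \emph{$\psi$-weakly-upper-bounded} if $\PP(M_j\leq r)\leq r\psi(j)$ for all sufficiently large $j$ and all integers $1\leq r\leq j/2$.
\end{defi}

If $\sigma(i,j-i)\leq\psi(j)$ for all $i$ and all sufficiently large $j$, then this condition holds with $\min\{2\psi,1\}$ in place of $\psi$.

\begin{theorem}\label{thm:a}
Every $\psi$-weakly-upper-bounded source $\sigma$ satisfies
\[
\E(F_{n,\sigma})\leq2n\psi(\log_4n)+\OO\Big(\frac{n}{(\log n)^{3/2}}\Big).
\]
\end{theorem}

\begin{proof}
Let $k=\lceil\log_4n\rceil$ and $s=1/\psi(k)$. The case $j=k$, $r=\lfloor k/2\rfloor$ of Definition~\ref{def:a} gives $1\leq k\psi(k)/2$, that is, $s\leq k/2$. For $j>k$ and $0\leq x\leq s$ we have $\PP(M_j\leq x)\leq\lfloor x\rfloor\psi(j)\leq x/s$. Hence
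\[
\mu_{j,k}=\int_0^{k/2}\PP(M_j>x)\,\mathrm{d}x\geq\int_0^s\Big(1-\frac xs\Big)\mathrm{d}x=\frac s2\geq\frac{1}{2\psi(\log_4n)}.
\]
Now apply Lemma~\ref{lem:main}(i).
\end{proof}

\subsection{Weakly-balanced sources}

\begin{defi}
Let $\phi\colon\mathbb{N}\to(0,1]$ be decreasing and $0<\gamma<\frac12$. A source is \emph{$\phi$-weakly-balanced} with parameter $\gamma$ if $\PP(M_j\geq\gamma j)\geq\phi(j)$ for all sufficiently large $j$.
\end{defi}

\begin{theorem}\label{thm:c}
Every $\phi$-weakly-balanced source $\sigma$ with parameter $\gamma$ satisfies
\[
\E(F_{n,\sigma})\leq\frac{n}{\gamma\phi(n)\log_4n}+\OO\Big(\frac{n}{(\log n)^{3/2}}\Big).
\]
\end{theorem}

\begin{proof}
Let $k=\lceil\log_4n\rceil$ and $k<j\leq n$. Since $\gamma k\leq k/2$,
\[
\mu_{j,k}\geq\gamma k\,\PP(M_j\geq\gamma k)\geq\gamma k\,\phi(j)\geq\gamma\phi(n)\log_4n.
\]
Now apply Lemma~\ref{lem:main}(i).
\end{proof}

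\subsection{Strongly-balanced sources}

\begin{defi}
Let $\vartheta\colon\mathbb{R}\to(0,1]$ be decreasing and $0<\gamma<\frac12$. A source is \emph{$\vartheta$-strongly-balanced} with parameter $\gamma$ if, for some constant $c\geq1$, we have $\PP(M_j\geq r)\geq\vartheta(r)$ for all sufficiently large $j$ and all integers $r$ with $c\leq r\leq\lceil\gamma j\rceil$.
\end{defi}

\begin{theorem}\label{thm:d}
Every $\vartheta$-strongly-balanced source $\sigma$ with parameter $\gamma$ satisfies
\[
\E(F_{n,\sigma})\leq\frac{n}{\gamma\vartheta(\gamma\log_4n)\log_4n}\,(1+o(1)).
\]
\end{theorem}

\begin{proof}
Let $k=\lfloor\log_4n-1/\gamma\rfloor$ and $r=\lceil\gamma k\rceil$, so that $c\leq r\leq\gamma\log_4n$. For $j>k$ we have $r\leq\lceil\gamma j\rceil$, and therefore
\[
\mu_{j,k}\geq\gamma k\,\PP(M_j\geq r)\geq\gamma k\,\vartheta(r)\geq\gamma k\,\vartheta(\gamma\log_4n).
\]
Apply Lemma~\ref{lem:main}(i) and use $k\sim\log_4n$. Since $\vartheta\leq1$, the error term is absorbed by the factor $1+o(1)$.
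\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both proofs in this section apply Lemma~\ref{lem:main}(ii) with $k=\Theta(\log n)$. Its conclusion then reads $\E(F_{n,\sigma})\geq(1+o(1))\,n/(2B)$.

\subsection{Upper-bounded sources}

\begin{defi}
Let $0<\rho<1$ and $N\in\mathbb{N}$. A source is \emph{$\rho$-upper-bounded from $N$ on} if $\sigma(i,j-i)\leq\rho$ for all $j\geq N$ and $1\leq i<j$. Since $\sigma(1,1)=1$, this forces $N\geq3$.
\end{defi}

\begin{theorem}\label{thm:b}
If $\sigma$ is $\rho$-upper-bounded from $N$ on, then
\[
\E(F_{n,\sigma})\geq\frac{n\log(1/\rho)}{(N-1)\log n}\,(1+o(1)).
\]
\end{theorem}

The bound in \cite[Theorem 4.1]{SLW} has $2(N-1)$ in place of $N-1$. We first find a cut-point beyond which every tree is improbable. Put
\[
k_0=(N-1)\Big(1+\frac{\log n}{\log(1/\rho)}\Big).
\]

\begin{lemma}\label{lem:rare}
If $\sigma$ is $\rho$-upper-bounded from $N$ on and $|t|>k_0$, then $P_\sigma(t)\leq1/n$.
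\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tree} with $k=N-1$, at least $|t|/(N-1)-1\geq\log n/\log(1/\rho)$ nodes of $t$ have size $N$ or more. Each of them contributes a factor of at most $\rho$ to $P_\sigma(t)$, and the other factors are at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
By Lemma~\ref{lem:rare}, we may apply Lemma~\ref{lem:main}(ii) with $k=\lceil k_0\rceil$ and the trivial bound $B=k/2$. This gives $\E(F_{n,\sigma})\geq(1+o(1))\,n/k_0$.
\end{proof}

\subsection{Unbalanced sources}

\begin{defi}
Let $\xi\colon\mathbb{R}\to(0,1]$ be decreasing, $0<\gamma<\frac12$ and $c\in\mathbb{N}$. A source is \emph{$\xi$-unbalanced} with parameters $\gamma$ and $c$ if $\PP(M_j\geq r)\leq\xi(r)$ for all sufficiently large $j$ and all integers $r$ with $c\leq r\leq\lceil\gamma j\rceil$.
\end{defi}

\begin{theorem}\label{thm:e}
Let $\sigma$ be $\rho$-upper-bounded from $N$ on, and $\xi$-unbalanced with parameters $\gamma$ and $c$. Suppose that, for some constant $c_\xi>0$,
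\begin{equation}\label{eq:reg}
\sum_{r=c}^k\xi(r)\leq c_\xi(k+1)\xi(k+1)\qquad\text{for all integers }k\geq c.
\end{equation}
Then
\[
\E(F_{n,\sigma})\geq\frac{\gamma n\log(1/\rho)}{c_\xi N\,\xi\big(\frac{N\log n}{\log(1/\rho)}\big)\log n}\,(1+o(1)).
\]
\end{theorem}

In \cite[Theorem 4.10]{SLW} it is assumed in addition that $\xi(x)\in\omega(1/x)$, that $1/c_\xi+\gamma\leq1$, and that for some integer $\ell\geq2$ the expected number of nodes of size greater than $(\log n)^\ell$ is $o(n/\log n)$. We need none of these.

\begin{proof}
Write $S_k$ for the sum in \eqref{eq:reg}. As $S_k\geq\xi(c)>0$, condition \eqref{eq:reg} gives $\xi(k+1)=\Omega(1/k)$. Thus $S_k\to\infty$.

Let $x=N\log n/\log(1/\rho)$ and $k=\lfloor x\rfloor$, so that $k\geq k_0$ for large $n$. Since $2\gamma<1$, we have $2\gamma\min\{M_j,k/2\}\leq\min\{M_j,\lceil\gamma k\rceil\}$. Taking expectations, we get for all $j>k$
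\[
2\gamma\mu_{j,k}\leq\sum_{r=1}^{\lceil\gamma k\rceil}\PP(M_j\geq r)\leq c+S_k.
\]
By Lemma~\ref{lem:rare}, we may apply Lemma~\ref{lem:main}(ii) with $B=(c+S_k)/(2\gamma)$. As $S_k\to\infty$, this gives $\E(F_{n,\sigma})\geq(1+o(1))\,\gamma n/S_k$. Finally, $S_k\leq c_\xi(x+1)\xi(x)$ by \eqref{eq:reg}, because $x<k+1\leq x+1$ and $\xi$ is decreasing.
\end{proof}

For a concrete source, it can be quicker to use Lemma~\ref{lem:main} directly than to verify that the source belongs to one of the classes.

\begin{example}
The uniform distribution is given by $\sigma(i,j-i)=C_{i-1}C_{j-i-1}/C_{j-1}$. Here $\PP(M_j=i)=\Theta(i^{-3/2})$, uniformly for $1\leq i\leq j/2$. Summing against $\min\{i,k/2\}$ gives $\mu_{j,k}=\Theta(\sqrt k)$, uniformly for $j>k\geq2$. Also, $P_\sigma(t)=1/C_{|t|-1}\leq2^{2-|t|}$. Use part (i) of Lemma~\ref{lem:main} with $k=\lceil\log_4n\rceil$ and part (ii) with $k=\lceil\log n\rceil+1$. This recovers the order $\E(F_{n,\sigma})=\Theta(n/\sqrt{\log n})$ found in \cite{FSS}.
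\end{example}

\section{Conclusion and Open Problems}

The five bounds of \cite{SLW} all come down to estimates of the one quantity $\mu_{j,k}$, which Lemma~\ref{lem:tree} converts into counts of large fringe subtrees. Like the original proofs, this argument does not give the exact constants known for individual models \cite{FSS,Wag}. The two sides of \eqref{eq:tree} differ by a factor of two, and the upper and lower bounds use different cut-points. It would be interesting to find general conditions on $\sigma$ under which both losses can be avoided.

One may also ask whether a similar telescoping sum exists for the depth-centric and ordinal tree sources that are proposed for further study in \cite{SLW}.

\end{document}
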